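\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\half}{\tfrac12}

\title{\Large\bf Beyond the Planar Limit in Four Dimensions\\[8pt]
\large\bf All genera, or a Landau ghost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\noindent{\large\bf Abstract}\medskip\\
In the 1980s it was shown that the planar diagrams of an asymptotically free scalar matrix field in four dimensions can be summed. Here the remaining terms of the $1/N$ expansion are treated, for complex $N_1\times N_2$ matrices with $N_1\le N_2$. If $N_2/N_1>5+2\sqrt6$, the amplitudes of every genus, with any number of traces, have a continuum limit. They are the Borel sums of their renormalized perturbation series, on one domain of couplings that does not depend on the genus. For smaller ratios, and for the Hermitian model, the planar correlator of two singlet operators becomes infinite at real Euclidean momenta. These ghosts occur in windows that do not depend on the cutoff, and no choice of the double-trace coupling removes them. The threshold is known from one-loop calculations; both statements are proved here beyond perturbation theory. The sum over genera is not performed.
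\end{quotation}

\section{The planar theories of the 1980s}

The Feynman diagrams of a matrix field can be sorted by the surface on which they are drawn, each handle costing a factor $1/N^2$ \cite{planar}. The number of planar diagrams grows only geometrically \cite{KNN}, so the main obstacle to summing them is renormalization. Kurt Symanzik had noticed that a quartic interaction of the wrong sign is asymptotically free \cite{Sym}. Gerard 't~Hooft combined these facts and constructed the planar limit of massive, asymptotically free models at weak coupling \cite{tH}. This is the rigorous result with which his review \cite{review} closes. Vincent Rivasseau proved Borel summability of planar $\phi^4$ theory by another method \cite{Riv}, and Marcello Porta and Sergio Simonella later gave a multiscale proof \cite{PS}.

These theorems concern the first term of the expansion, and they involve a single quartic coupling. Higher genera have been controlled in matrix integrals that need no renormalization \cite{matrix}. We know of no such result for a local, asymptotically free matrix theory in four dimensions.

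The difficulty is not one of counting. Diagrams with two boundaries require a second coupling, the square of a trace, which runs already at $N=\infty$. For rectangular matrices its one-loop flow has long been known, and it has real fixed ratios only if $N_2/N_1>5+2\sqrt6$ \cite{oneloop}. For theories whose single-trace couplings do not run, Anatoly Dymarsky, Igor Klebanov and Radu Roiban \cite{DKR}, and Elli Pomoni and Leonardo Rastelli \cite{PR}, argued in perturbation theory that complex roots signal Landau poles and tachyons. We shall prove that this one-loop criterion decides whether the planar construction can be continued.

Several of the tools are borrowed. We use the flow equation of Joseph Polchinski \cite{Pol}, whose Hamilton--Jacobi form at large $N$ appears in \cite{HJ}. The norms are of the kind used by David Brydges and Gordon Slade \cite{BS}. The ordering of the topologies is familiar from the loop equations of matrix models \cite{ACKM}.

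\section{Rectangular matrices. Two results}

Let $X(x)$ be a complex $N_1\times N_2$ matrix field of unit mass on $\mathbb R^4$. Put
\[
N=N_1+N_2,\quad \alpha_i=N_i/N,\quad \alpha=\alpha_1\alpha_2,\quad
\varepsilon=N^{-2},\quad \tr=N^{-1}{\rm Tr},\quad \beta=1/8\pi^2 .
\]
The condition $N_2/N_1>5+2\sqrt6$ reads $\alpha<1/12$. Equality cannot occur for integer sizes. With $\Omega=1-\nabla^2$, $\Lambda=\Lambda_t=e^t$ and $\chi(s)=(1+s+\half s^2)e^{-s}$, define
\begin{equation}
C_t=\Omega^{-1}\chi(\Omega/\Lambda^2)\quad(t\ge1),\qquad C_t=tC_1\quad(0\le t\le1).
\end{equation}
Write $\langle X,AX\rangle=\int\tr X^\dagger AX$. For an integer $T\ge2$, the action with cutoff $e^T$ is $N^2[\langle X,C_T^{-1}X\rangle+V_T]$, where
\begin{equation}\label{bare}
V_T=\langle X,(\nu-z\nabla^2)X\rangle-\half\lambda\PP-\half f\PP',\qquad
\PP=\int\tr(XX^\dagger)^2,\quad \PP'=\int(\tr XX^\dagger)^2 .
\end{equation}
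Positive $\lambda$ is the asymptotically free sign.

Integrating out a field of covariance $C_T-C_t$ in perturbation theory gives the effective interaction $V_t$. Thus $V_0$ generates the connected amputated Green functions. Its term with $k$ traces and a factor $\varepsilon^h$ is the \emph{amplitude of genus $h$ with $k$ traces}, $F^T_{h,k}$. The projection $\Loc$ onto interactions of the form \eqref{bare} expands two-leg kernels to second order in momentum, evaluates four-leg kernels at zero momentum, and annihilates the rest. Amplitudes are measured in the norm $\sum_n\|F_n\|_0$ of Section~\ref{power}, where $n$ is the number of legs. Finiteness of this norm includes exponential decay in position space.

\medskip\noindent{\bf Theorem A.} \emph{Let $\alpha<1/12$, and let $x_+$ be the larger root of $\alpha x^2+x+3=0$. Fix the four bare couplings, as series in $\varepsilon$, by}
\begin{equation}\label{rc}
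\Loc V_0=-\half g\,(\PP+x_+\PP').
\end{equation}
\emph{There are $g_0,A>0$, depending only on $\alpha$, such that the following holds for all $h\ge0$ and $k\ge1$. The perturbation series of $F^T_{h,k}$ converges near $g=0$ and continues analytically to the half-disc $|g|<g_0$, ${\rm Re}\,g>0$. There it tends to a limit $F_{h,k}$ as $T\to\infty$, and for every $j$}
\begin{equation}\label{borel}
\|F^T_{h,k}-F_{h,k}\|\le C_{h,k}e^{-T/4},\qquad
\Big\|F_{h,k}-\sum_{i<j}g^iF^{(i)}_{h,k}\Big\|\le C_{h,k}\,A^jj!\,|g|^j .
\end{equation}
\emph{Here $F^{(i)}_{h,k}$ are the renormalized perturbative coefficients. Hence $F_{h,k}$ is their Borel sum. At leading order in $\varepsilon$, the bare $\lambda$ and $f$ are $O(1/T)$.}

\medskip
The case $h=0$, $k=1$ corresponds to the theorem of 't~Hooft and Rivasseau. For the second result, let $G(p)$ be the leading term at large $N$ of
\[
N^2\int d^4x\,e^{ipx}\,\langle\tr XX^\dagger(x)\;\tr XX^\dagger(0)\rangle_{\rm connected}.
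\]
Take $z=0$ and any real $f$, which may depend on $T$. Tune $\nu$ and $\lambda$ so that $\Loc F^T_{0,1}$ has no mass term and has the quartic term $-\half g\PP$. We shall see that the sum of diagrams for $G(p)$ continues meromorphically to $0<g<g_0$ and all $f$.

\medskip\noindent{\bf Theorem B.} \emph{Let $\alpha>1/12$ and $\omega=\half\sqrt{12\alpha-1}$. There is $g_0>0$ such that, for $0<g<g_0$, every $T$ and every real $f$, $G(p)$ is infinite at some real momentum in each window $\tau_1\le\log|p|\le\tau_2$ with}
\begin{equation}\label{window}
1\le\tau_1<\tau_2\le T,\qquad 1+\beta g\tau_2\ \ge\ 2e^{\pi/\omega}\,(1+\beta g\tau_1).
\end{equation}
\emph{The same holds for the Hermitian model, with $\omega=1/\sqrt2$ and $g/2$ as its quartic coupling.}

\medskip
So the first ghost stays at a bounded momentum as the cutoff is removed, and the number of ghosts tends to infinity.

\section{The flow equation. Traces as variables}

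A \emph{word} is a trace $w=\tr X(x_1)X^\dagger(x_2)\cdots X^\dagger(x_n)$, with $n\ge2$ even. A dot means $d/dt$. A contraction connects an $X$ to an $X^\dagger$ by $\dot C_t$. It can act in three ways.
\begin{itemize}
\item Inside one word, it splits that word in two. An empty word counts as $\alpha_1$ or $\alpha_2$, according to the index it carries. The sum of these contractions is $\Delta$.
\item Between a word of $U$ and a word of $U'$, it joins the two words. The sum is $\{U,U'\}$.
\item Between two words of the same monomial, it also joins them. The sum is $\Delta_2$.
\end{itemize}
Up to field-independent terms, Polchinski's equation is
\begin{equation}\label{pol}
-\dot V=\Delta V-\half\{V,V\}+\varepsilon\Delta_2V .
\end{equation}

Regard the words as independent variables, and expand around a moving background, $w=\mu_t(w)+\delta(w)$. Then $\Delta w=(\Delta w)(\mu)+\LL w+\Delta'w$, with terms of degree $0$, $1$ and $2$ in $\delta$. Both $\LL$ and $\Delta'$ act on products as derivations. Likewise $\{\,,\}=\{\,,\}_\mu+\{\,,\}_\delta$, according to what is substituted for the joined word. Write $V=\sum\varepsilon^hV_{h,k}$, with $V_{h,k}$ of degree $k$ in $\delta$, and choose the background by
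\begin{equation}\label{mu}
\dot\mu(w)=(\Delta w)(\mu)-\{V_{0,1},w\}_\mu,\qquad \mu_0=0 .
\end{equation}
Since $\mu_0=0$, we have $F^T_{h,k}=V_{h,k}(0)$. With the derivative now taken at fixed $\delta$, \eqref{pol} becomes
\[
-\dot V=\LL V+\Delta'V-\half\{V,V\}_\delta-\half\{V-V_{0,1},V-V_{0,1}\}_\mu+\varepsilon\Delta_2V .
\]
Its components are
\begin{align}
-\dot V_{0,1}&=\LL V_{0,1}-\half\{V_{0,1},V_{0,1}\}_\delta,\label{disc}\\
-\dot V_{0,2}&=\LL V_{0,2}-\{V_{0,1},V_{0,2}\}_\delta-\half\{V_{0,2},V_{0,2}\}_\mu+\Delta'V_{0,1},\label{ann}\\
-\dot V_{h,k}&=\LL V_{h,k}-\{V_{0,1},V_{h,k}\}_\delta-\{V_{0,2},V_{h,k}\}_\mu+S_{h,k}\qquad(2h+k\ge3).\label{higher}
\end{align}
Order the pairs $(h,k)$ by $2h+k$, and then by $h$. The source $S_{h,k}$ contains only earlier pairs. It consists of $\Delta'V_{h,k-1}$, parts of $\Delta_2V_{h-1,k+1}$ and $\Delta_2V_{h-1,k+2}$, and finitely many brackets. So after \eqref{mu}--\eqref{ann}, all equations are linear and have the same homogeneous part.

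\section{Power counting}\label{power}

Below, $c$ denotes absolute constants. Constants $C$, and those implied by $O$, may depend on $\alpha$ and on two numbers $K,R$ to be fixed shortly, but not on $g$, $t$ or $T$.

For $t>1$ one has $\dot C_t=\Omega^2\Lambda^{-6}e^{-\Omega/\Lambda^2}$. Including $t<1$, this gives
\begin{equation}\label{slice}
\dot C_t=\Omega^2E_t,\qquad |\partial^\sigma E_t(x)|\le c_\sigma\Lambda^{|\sigma|-2}e^{-\Lambda|x|/3}.
\end{equation}
The radial momentum measure is $(\Omega-1)\,d\Omega/16\pi^2$, and $-2\int\chi'\chi=-2\int\chi'(1-\chi)=1$. Therefore
\begin{equation}\label{bubble}
\int d^4x\,\dot C_tC_t=\frac\beta2+O(e^{-t}),\qquad
\int d^4x\,\dot C_t(C_T-C_t)=\frac\beta2+O(e^{-t}+e^{t-T}).
\end{equation}

A single subscript $n$ selects the part with $n$ legs. Its kernel is a Euclidean invariant distribution. Represent it as $\sum_\sigma\partial^\sigma U^\sigma$, with translation invariant measures $U^\sigma$ and at most three derivatives on each leg. With $d$ the diameter of $\{x_1,\dots,x_n\}$, set
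\begin{equation}
\|U_n\|_t=\inf\sum_\sigma\Lambda^{n-4+|\sigma|}\int_{x_1=0}e^{\Lambda d/4}\,|U^\sigma|,\qquad
|\mu_n|_t=\sup_{x,\sigma}\Lambda^{-n-|\sigma|}|\partial^\sigma\mu_n(x)| .
\end{equation}
The infimum is over representations, and different arrangements of the legs into words are summed. The first norm is a dual norm, so integrals over $t$ may be taken weakly.

For $t\le s$,
\begin{gather}
\|U_n\|_t\le e^{-(n-4)(s-t)}\|U_n\|_s,\qquad |\mu_n|_s\le e^{-n(s-t)}|\mu_n|_t,\label{scale}\\
\|(1-\Loc)U_n\|_t\le ce^{-(s-t)}\|U_n\|_s,\qquad \|\Loc U_n\|_s\le c\|U_n\|_t\qquad(n=2,4).\label{taylor}
\end{gather}
In the last bound the mass term has a further factor $e^{-2(s-t)}$. Only the first bound in \eqref{taylor} needs comment. For $s-t\le1$ it is trivial. Otherwise Taylor's formula leaves at least three derivatives if $n=2$, and at least one if $n=4$. It does not increase $d$, and the powers of $d$ it produces are absorbed by the difference of the exponential weights.

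By \eqref{slice}, every single contraction costs a factor $c$ in these norms. Evaluating $l$ legs on the background costs $|\mu_l|_t$. If $|\mu_l|_t\le K^l$, counting contractions gives
\begin{equation}\label{count}
\|(\LL U)_n\|_t\le c\sum_{l\ge0}(n+l+2)K^l\|U_{n+l+2}\|_t,\qquad
\|\{U_n,U'_{n'}\}_\delta\|_t\le c\,nn'\|U_n\|_t\|U'_{n'}\|_t .
\end{equation}
Similarly, a word of length $n$ has at most $n$ splittings into pieces of given lengths. The operators $\Delta'$ and $\Delta_2$ have at most $n^2$ terms.

We write $Q$ both for a convolution operator and for the interaction $\langle X,QX\rangle$. Because of the factor $\Omega^2$ in \eqref{slice}, the Fourier transform of $\dot C_tQ$ and its second derivatives are $O(\Lambda^{-4}\|Q\|_t)$ at $p=0$. Hence
\begin{equation}\label{soft}
\|\Loc\{Q,U_n\}_\delta\|_t\le ce^{-2t}\|Q\|_t\|U_n\|_t .
\end{equation}

For a positive weight $\theta_t$, we say that $U=O(\theta)$ \emph{at radius} $r$, or that $\mu=O(\theta)$, when
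\[
\sum_nr^n\sup_t\frac{\|U_n(t)\|_t}{\theta_t}\le C,\qquad\text{respectively}\qquad
\sum_nK^{-n}\sup_t\frac{|\mu_n(t)|_t}{\theta_t}\le C .
\]
All weights will satisfy $|\dot\theta/\theta|\le3/4$. Nonlocal kernels are integrated downward from $T$, and backgrounds upward from $0$. By \eqref{scale} and \eqref{taylor}, \emph{each such integration gains a factor $c/n$}, which cancels one factor of $n$ in \eqref{count}. After integration, therefore, $\LL$ has norm at most $c/r^2$ on kernels if $r\ge2K$, and the splitting term has norm at most $c/K^2$ on backgrounds. We fix $K$, and then $R\ge8K$, so large that these numbers are small for all $r\ge R/4$. Finally $g_0$ is taken small.

We use one fixed point principle. If an analytic map sends the unit ball of a complex Banach space into the ball of radius $1/4$, Cauchy's estimate makes it a contraction of the smaller ball, with constant $1/3$. The iterates of $0$ then converge. Their limit inherits their symmetries and their analytic dependence on parameters.

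\section{The planar sector}\label{planarsec}

Here $\alpha$ is arbitrary, and $V$ means $V_{0,1}$. We need more precise information than the existence of the planar limit. Let $g$ lie in
\[
\mathbb D_T=\{0<|g|<g_0:\ {\rm Re}\,g>0\ \text{ or }\ |g|<1/(2\beta T)\},\qquad
\gamma_t=\frac{|g|}{1+\beta|g|t}.
\]
On this domain $|g/(1+\beta gt)|$ is comparable to $\gamma_t$ for $t\le T$. The local kinetic term of $V$ will be required to vanish at a scale $t_*$, with $t_*=0$ for Theorem~A and $t_*=T$ for Theorem~B. Put $\zeta_t=|g|$ in the first case and $\zeta_t=\gamma_t$ in the second. Always $\gamma\le\zeta$.

\emph{Equations \eqref{mu} and \eqref{disc} have a solution, analytic in $g$, with $|\mu_n|_t\le K^n$. It is local at $t=T$, has no mass term at $t=0$ and no kinetic term at $t_*$, and $\Loc V_4=-\half\lambda_t\PP$ with $\lambda_0=g$. At radius $R$,}
\begin{gather}
V_2=O(\zeta),\quad V_4=-\half\lambda\PP+O(\gamma\zeta),\quad V_{\ge6}=Y+O(\gamma^2\zeta^{1/2}),\quad
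\mu_2=\alpha C_t+O(\zeta),\label{P1}\\
\lambda_t=\frac{g\,(1+O(\zeta^{1/8}))}{1+\beta gt},\qquad
\dot\lambda=-\beta\lambda^2\big(1+O(\zeta^{1/2}+e^{-t}+e^{t-T})\big).\label{P2}
\end{gather}
\emph{Here $Y$ is the tree with two local vertices,}
\begin{equation}
Y_t=-\int_t^Tds\,\lambda_s^2\iint\dot C_s(x-y)\,\tr\big[(XX^\dagger X)(x)\,(X^\dagger XX^\dagger)(y)\big].
\end{equation}

To prove this, write
\[
V=Q-\half\lambda\DD+Y+W,\qquad \frac1{\lambda_t}=\frac1g+\int_0^t(\beta+\kappa_s)\,ds ,
\]
where $W$ has at least four legs and $\Loc W=0$. The vertex $\DD_t(X)=\PP(B_tX)$ has dressed legs,
\[
B_t=\exp\Big(-\int_t^T(\dot C_sQ_s-q_s)\,ds\Big),
\]
with $q_s$ the value of $\dot C_sQ_s$ at $p=0$. Thus $\Loc\DD=\PP$ and $\dot\DD=\{Q,\DD\}_\delta-4q\DD$. The unknowns are $(\kappa,Q,W,\mu)$. Their unit ball is
\begin{gather*}
|\kappa_t|\le\eta_t:=\zeta_t^{1/8}+|g|^{-1/2}(e^{-t}+e^{t-T}),\qquad
\|Q\|_t\le\zeta_t^{3/4},\qquad \|W_4\|_t\le\gamma_t^{15/8},\\
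\sum_{n\ge6}nR^n\sup_t\frac{\|W_n\|_t}{\gamma_t^2\zeta_t^{1/2}}\le1,\qquad
\sum_nK^{-n}\sup_t|\mu_n|_t\le1 .
\end{gather*}

On this ball, integrating $\eta$ gives the first relation in \eqref{P2}. Also $|\dot\lambda|\le C\gamma^{3/2}$ and $Y=O(\gamma^2)$. For the dressing, Duhamel's formula gives
\[
B_t=e^{\int_t^Tq}\,(1-\Omega H_t),\qquad
H_t=\int_t^Tds\;\Omega E_sQ_s\,\exp\Big(-\int_t^s\dot CQ\Big).
\]
In the convolution algebra $L^1(e^{\Lambda_t|x|/4}d^4x)$, the integrand has norm at most $c\zeta_t^{3/4}\Lambda_s^{-2}\exp(c\zeta_t^{3/4}(s-t))$. Therefore $\DD-\PP=O(\zeta^{3/4})$.

We now insert the unknowns into the right-hand sides of the equations, integrate, and estimate the new values.

\emph{The background.} The new $\mu$ has norm at most $c/K^2+C|g|^{3/4}$.

\emph{Six or more legs.} After the source of $Y$ is removed, all brackets are $O(\gamma^2\zeta^{3/4})$. Indeed, each contains a factor $\lambda(\DD-\PP)$ or $W_4$ beside a factor $O(\gamma)$, or a factor $Y+W_{\ge6}$ beside a factor $O(\zeta^{3/4})$. The operator $\LL$ acts only on $W$. So the new $W_{\ge6}$ has norm at most $c/R^2+C|g|^{1/4}$.

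\emph{Four legs.} Put $S=(\LL V)_4-\{Q,W_4\}_\delta$ and $\Loc S=\ell\,\PP$. The four-leg equation is equivalent to
\[
\dot\lambda=2\ell+4q\lambda,\qquad -\dot W_4=S-\ell\,\DD .
\]
The last expression has no local part and is $O(\gamma^2+\zeta^{3/4}\gamma^{15/8})$. So the new $W_4$ has norm at most $C|g|^{1/8}$.

In $(\LL Y)_4$, two neighbouring legs are contracted. If they belong to the same vertex, the local part is $O(\gamma^2e^{-4t})$, because the tree line then carries zero momentum. The other two contractions have total weight $\alpha_1+\alpha_2=1$. By \eqref{bubble} they contribute $-\half\beta\lambda^2$ to $\ell$, with relative error $O(\gamma^{1/2}+e^{-t}+e^{t-T})$. The term $\LL W$ contributes $O(\gamma^2\zeta^{1/2})$, and the bracket is covered by \eqref{soft}. Hence
\[
\kappa^{\rm new}=-\frac{2\ell+4q\lambda}{\lambda^2}-\beta
=O\big(\zeta^{1/2}+|g|^{-1/4}e^{-t}+e^{t-T}\big),
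\]
which is less than $\eta/4$.

\emph{Two legs.} The source $(\LL V)_2-\half\{Q,Q\}_\delta$ is $O(\gamma+\zeta^{3/2})$. Its mass term, integrated from $0$, and its nonlocal part, integrated from $T$, obey the same bound. The kinetic term is integrated from $t_*$ and gains no decay, so it needs a better estimate. We have $\LL\DD=2(B^2\dot C)(x{=}0)\,\langle X,B^2X\rangle$, and the second derivatives of $B^2$ at $p=0$ are $O(\zeta^{3/4}\Lambda^{-4})$. With \eqref{soft}, the kinetic source is therefore $O(\gamma^{15/8}+\zeta^{3/2}e^{-2t})$. Its integral between $t_*$ and $t$ is $O(\zeta_t^{7/8})$. So the new $Q$ has norm at most $C|g|^{1/8}$.

The map thus has a fixed point. Inserting it once more gives, in this order, $W_4=O(\gamma^2)$, $Q=O(\zeta)$ and $\DD-\PP=O(\zeta)$. In the first step the term $\{Q,W_4\}_\delta$ is absorbed on the left. These bounds remove the factor $|g|^{-1/4}$ from the estimate of $\kappa$. Finally $\dot\mu_2=\alpha\dot C+O(\zeta)$. This proves \eqref{P1} and \eqref{P2}.

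\section{The double-trace coupling}

Now let $\alpha<1/12$ and $t_*=0$.

\emph{Equation \eqref{ann} has a solution, analytic in $g\in\mathbb D_T$, which is local at $t=T$, obeys \eqref{rc}, and is $O(\gamma)$ at radius $R/2$.}

Given a function with $|\kappa'_t|\le\eta_t$, define $f_t$ by
\begin{equation}\label{f}
\dot f=-\beta(\alpha f^2+2\lambda f+3\lambda^2)+\lambda^2\kappa',\qquad f_0=x_+g .
\end{equation}
With $D=\sqrt{1-12\alpha}$, the deviation $y=f/\lambda-x_+$ satisfies
\[
\dot y=-\beta\lambda(Dy+\alpha y^2)+\lambda\big(\kappa'+(x_++y)\kappa\big),\qquad y_0=0 .
\]
By \eqref{P2}, $|\exp(-D\beta\int_s^t\lambda)|\le C(\gamma_t/\gamma_s)^{D/2}$ for $s\le t$. Also $\int_0^t(\gamma_t/\gamma_s)^{D/2}\gamma_s\,ds\le C$. As long as $|y|\le1$, it follows that $|y_t|\le C(|g|^{1/8}+\sup_{s\le t}|y_s|^2)$. By continuity, $y=O(|g|^{1/8})$ throughout. Hence $f=O(\gamma)$ and $\dot f=O(\gamma^{3/2})$. This is the only step that uses $\alpha<1/12$.

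Introduce
\[
w_{xy}=\tr\big[X(x)(X^\dagger XX^\dagger)(y)\big]+\tr\big[(XX^\dagger X)(y)X^\dagger(x)\big],
\]
and write $V_{0,2}=-\half f\PP'+Y'+W'$, where $\Loc W'=0$ and
\[
Y'_t=-\int_t^Tds\,\lambda_sf_s\iint\dot C_s(x-y)\,\tr XX^\dagger(x)\;w_{xy}
\]
is the tree with one local vertex of each kind. The unknowns are $\kappa'$ and $W'$. Their unit ball is defined by the weight $\eta$ for $\kappa'$, the weight $\gamma|g|^{1/2}$ for $W'_4$, and the weight $\gamma^2|g|^{1/4}$ at radius $R/2$ for $W'_{\ge6}$.

The loss of radius from $R$ to $R/2$ pays for the powers of $n$ attached to $V_{0,1}$. In $\{\,,\}_\mu$, the words that are joined are summed with geometric factors, since $K\le R/8$. By \eqref{P1}, the four-leg source is $O(\gamma|g|)$. The source with six or more legs, after removal of $\LL W'$ and of the source of $Y'$, is $O(\gamma^2|g|^{1/2})$ once integrated. So the new $W'$ has norm at most $c/R^2+C|g|^{1/4}$.

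The coefficient of $\PP'$ in the local source must equal $\dot f/2$. By \eqref{bubble}, its main terms are these.
\begin{itemize}
\item The three contractions of opposite legs in $\Delta'Y$ give $-\tfrac32\beta\lambda^2$.
\item Contractions between $x$ and $y$ in the two words of $w_{xy}$, in $\LL Y'$, give $-\beta\lambda f$.
\item The bracket of two local vertices gives $-f^2\int\dot C\mu_2$, that is, $-\half\beta\alpha f^2$.
\end{itemize}
All corrections are $O(\gamma^2(|g|^{1/4}+e^{-t}+e^{t-T}))$; for the bracket with $Q$, use \eqref{soft}. The main terms reproduce \eqref{f}, so the new $\kappa'$ is less than $\eta/4$. The fixed point principle applies.

\section{Higher genus}

The remaining equations must all be solved with the same $g_0$. Let $\bar\gamma_t=g_0/(1+\beta g_0t)\ge\gamma_t$. For $R/4\le r\le R/2$ and $0\le\rho\le1/2$, define
\[
\theta_t=\exp\Big(\rho t+\int_0^t\bar\gamma^{1/8}\Big),\qquad
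[U]=\sum_nr^n\sup_t\frac{\|U_n\|_t}{d_n(t)\,\theta_t},
\]
where $d_2=1$, $d_4=\bar\gamma^{1/4}$, and $d_n=\bar\gamma^{1/2}$ for $n\ge6$. Let $[\,\cdot\,]_T$ be the same expression evaluated at $t=T$.

\emph{For any number of traces, the problem}
\begin{gather*}
-\dot U=\LL U-\{V_{0,1},U\}_\delta-\{V_{0,2},U\}_\mu+S,\\
\Loc U(0)=0,\qquad (1-\Loc)U(T)=U^*,
\end{gather*}
\emph{has a unique solution of finite norm, and}
\begin{equation}\label{linear}
[U]\le C\,[\bar\gamma^{-1/8}S]+C\,[U^*]_T .
\end{equation}
\emph{The constant does not depend on $g_0$ or on the number of traces.}

Integrate the local part from $0$ and the rest from $T$. Relative to the weights $d_n$, and apart from the factor $n$ that integration removes, the homogeneous terms have the following sizes.
\begin{itemize}
\item $\LL$ has size $c/r^2$ into $n\ge6$. Since it lowers $n$, it has size $C\bar\gamma^{1/4}$ into $n\le4$.
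\item The bracket with $Q$ preserves $n$ and has size $Cg_0$. By \eqref{soft}, its local part has size $Cg_0e^{-2t}$.
\item All other brackets have size $C\bar\gamma/\bar\gamma^{1/2}$.
\end{itemize}
For $\{V_{0,2},U\}_\mu$, the last statement holds because a word of $U$ of length $l$ contributes the bounded factor $l(K/r)^l$, and the number of words is at most half the number of remaining legs.

The nonlocal part of the integrated operator is therefore small. For the local part, $d_n\theta$ increases at a relative rate of at least $\half\bar\gamma^{1/8}$. Consequently
\[
\int_0^t\big(\bar\gamma_s^{1/4}+g_0e^{-2s}\big)\,d_n(s)\theta_s\,ds\le Cg_0^{1/8}\,d_n(t)\theta_t .
\]
The Neumann series converges. The same integrations applied to $S$, and \eqref{scale}--\eqref{taylor} applied to $U^*$, give \eqref{linear}.

Call a family of kernels \emph{tame} if it is $O(e^{\rho t})$ for every $\rho>0$, at every radius $r<R/2$, uniformly in $T$ and $g\in\mathbb D_T$. The constants may now depend on $\rho$, $r$, $g_0$, $h$ and $k$. Brackets, $\LL$, $\Delta'$ and $\Delta_2$ preserve tameness, since powers of $n$ cost only an arbitrarily small loss of radius. Also $\int_0^t\bar\gamma^{1/8}=o(t)$, so by \eqref{linear} a tame source has a tame solution.

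Induction in the order given after \eqref{higher}, with $U^*=0$, now constructs every $V_{h,k}$. Each is tame, analytic in $g$, and local at $t=T$.

\section{Removing the cutoff. Borel summation}\label{limit}

First we identify these solutions with the diagrams. At fixed $T$ they are bounded near $g=0$, hence analytic there. At $g=0$ the kernels $V_{0,1}$ and $V_{0,2}$ vanish, and so do the others, by uniqueness in \eqref{linear}.

The coefficient of $g^j$ has at most $2j+2$ legs. Indeed, by induction on $j$ and on $(h,k)$, its components with more legs solve $-\dot U=\LL U$ with zero terminal value, and so vanish. Hence at each order in $g$ and $\varepsilon$, the substitution $\delta=w-\mu_t$ gives a polynomial solution of \eqref{pol}. It has the form \eqref{bare} at $T$ and satisfies \eqref{rc}. These conditions determine the formal solution order by order, and it is the sum of the Feynman diagrams.

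Next compare the cutoffs $T+1$ and $T$ on the interval $[0,T]$, where their equations coincide. \emph{Every difference, multiplied by $e^{(T-t)/4}$, is tame.}

Let $U$ and $\pi$ be the differences of $V_{0,1}$ and of $\mu$, and take $\rho=1/4$. Subtracting the two equations \eqref{mu} shows that the norm of $\pi$ with weight $\theta$ is at most $C[U]$. Subtracting the two equations \eqref{disc} gives the linear problem of the last section, with the average of the two $V_{0,1}$ and with no $V_{0,2}$. The estimate \eqref{linear} still applies, since it used only bounds on these coefficients.

The source is the change of $\LL V_{0,1}$ caused by $\pi$. It involves only vertices with six or more legs, so it is $O(\gamma^2\theta[U])$ and can be absorbed on the left of \eqref{linear}. The terminal value is bounded. Hence $[U]\le C(g_0)\,e^{-T/4}$, which is the claim for $V_{0,1}$, with the corresponding bound for $\mu$.

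For each later pair, including $(0,2)$, the difference solves the same kind of linear problem. Every term of its source contains one earlier difference, and its other factors are tame. Its terminal value is $O(e^{\rho'T})$ for every $\rho'>0$. Applying \eqref{linear} with $\rho=1/4+\rho'$ completes the induction.

At $t=0$ we have found that
\[
\|F^{T+1}_{h,k}-F^T_{h,k}\|\le C_{h,k}\,e^{-T/4}\qquad\text{on }\mathbb D_{T+1}\cup\{0\}.
\]
This proves the first bound in \eqref{borel}. The domain contains a disc of radius $c_0/T$, with $c_0$ depending only on $g_0$. By Cauchy's estimate, the Taylor remainder of order $j$ of this difference is at most
\[
2C_{h,k}\,e^{-T/4}\,(4T|g|/c_0)^j .
\]
For $|g|\le c_0/2T$ this follows by summing the tail. For larger $|g|$ one bounds the function and its first $j$ terms separately. The perturbative coefficients therefore converge as $T\to\infty$. Since $\sum_Te^{-T/4}T^j\le c\,4^jj!$, the second bound in \eqref{borel} follows.

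The Nevanlinna--Sokal theorem \cite{Sokal} states that a function analytic in a disc ${\rm Re}(1/g)>1/g_0$, with remainders bounded there by $CA^jj!|g|^j$, is the Borel sum of its series. That disc lies in our half-disc. Theorem~A is proved.

\section{The Landau ghost}

Now let $\alpha>1/12$ and $t_*=T$, so that $\zeta=\gamma$. Write $V=V_{0,1}$ again. For any $f$, the planar solution of Section~\ref{planarsec} belongs to the bare action \eqref{bare}, provided $f\mu_T(\tr XX^\dagger)$ is added to $\nu$.

At genus zero, $\mu_T(w)$ is the expectation value of $w$. To see this, add a small multiple of $w$ to $V_T$, and keep the field-independent terms. By \eqref{pol} and \eqref{mu}, the variation of $V_t$, evaluated at $\mu_t$, does not depend on $t$. At $t=0$ it is the expectation value. Translation invariance plays no role in this argument.

Hence $G(p)$ is found by adding $j\OO$ to $V_T$, where $\OO=\int e^{ipx}\tr XX^\dagger(x)$. The first-order variations $u$ of $V$ and $\pi$ of $\mu$ carry momentum $p$ and satisfy
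\begin{equation}\label{response}
\begin{aligned}
-\dot u&=\LL u-\{V,u\}_\delta+(\Delta'V)(\pi,\cdot),& u_T&=a_T\OO,\\
\dot\pi(w)&=(\LL w)(\pi)-\{V,w\}_\pi-\{u,w\}_\mu,& \pi_0&=0 .
\end{aligned}
\end{equation}
In $(\Delta'V)(\pi,\cdot)$, either one of the two words is evaluated on $\pi$. Let $a_t$ be the value, per unit volume, of the two-leg kernel of $u_t$ on the function $e^{-ipx_1}$. Let $b_t=\pi_t(\tr XX^\dagger(0))$. Then $a_T=j-fb_T$ and $b_T=-jG(p)$, so
\begin{equation}\label{G}
G(p)=-\frac{b_T}{a_T+fb_T}.
\end{equation}
We shall show that \eqref{response} has a single line of solutions, and that the direction of $(a_T,b_T)$ keeps turning as $|p|$ grows.

\medskip\noindent\emph{Reduction to two variables.}
Use the weight $e^{\Lambda d/8}$ in the norm of $u$, insert a factor $e^{-\Lambda d/8}$ in the norm of $\pi$, and multiply both norms by $\Lambda^2$. Take radius $R/2$. The contraction estimates are unchanged, since $V$ carries the weight $e^{\Lambda d/4}$. Both decay rates in \eqref{scale} become $n-2$.

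Put $\tau=\log|p|\in[1,T]$. For $t\ge\tau$ write
\[
u=a\OO+u',\qquad \pi=b\,e^{ipx_1}+\pi',
\]
where $e^{ipx_1}$ is a function of two legs. Taylor's formula and $|p|\le\Lambda_t$ show that $u'_2$ and $\pi'_2$ decay at rate $1$, as in \eqref{taylor}. For $t\le\tau$, all of $\pi_2$ decays at rate $1$, because $ip\,\pi_2=(\partial_1+\partial_2)\pi_2$.

For the moment regard $a$ and $b$ as given on $[\tau,T]$. Let $\theta$ be any weight with $\theta\ge|a|+\gamma|b|$ and $|\dot\theta/\theta|\le1/4$, continued below $\tau$ as $\theta_\tau e^{(\tau-t)/4}$. Integrate $u'$ from $T$ down to $\tau$, and then all of $u$ down to $0$. Integrate $\pi$ from $0$ up to $\tau$, and then $\pi'$ up to $T$. All these integrations are bounded; for $u_2$ below $\tau$, the growth of $\theta$ ensures this.

The couplings of $u$ to itself and of $\pi$ to itself are small. The coupling of $u$ into $\pi$ is $O(1)$, and that of $\pi$ into $u$ is $O(\gamma^2)$. So there is a unique solution, of size $O(\theta/\gamma_{\max(t,\tau)})$. Inserting this bound in the separate equations and using \eqref{P1}, we find in turn
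\begin{equation}\label{slave}
u'=O(\gamma\theta)\ \ (t\ge\tau);\qquad u,\pi=O(\theta)\ \ (t\le\tau);\qquad
\pi'_2=O(\theta),\ \ u_{\ge6}=O(\gamma^{3/2}\theta)\ \ (t\ge\tau).
\end{equation}

What remains of \eqref{response} is a closed linear system for $a$ and $b$, with
\begin{equation}\label{slow}
\dot a=O(\gamma\theta),\qquad \dot b=O(\theta),\qquad b_\tau=O(\theta_\tau).
\end{equation}
With the weight $\exp(M\int_\tau^t\gamma)$, its integrated form has norm at most $C(1/M+|g|)$. Fix $M$ large, and then $g_0$ small. There is then exactly one solution with $a_\tau=1$.

This existence argument also works for complex $g$, with $\bar\gamma$ in place of $\gamma$. So $a_T$ and $b_T$ are analytic on $\mathbb D_T\cup\{0\}$, with $a_T=1$ at $g=0$. As in Section~\ref{limit}, \eqref{G} is thus the meromorphic continuation of the sum of diagrams.

From now on $g>0$. Then $a$ and $b$ are real, because complex conjugation combined with $x\to-x$ preserves the problem. The line through $(a_T,b_T)$ is continuous in $p$. For nearby momenta one can keep $\tau$ fixed, and each term of the uniformly convergent iteration is continuous by dominated convergence.

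\medskip\noindent\emph{The coefficients.}
By \eqref{P1} and \eqref{slave}, for $t\ge\tau$,
\[
u_4=\int_t^Tds\,\lambda_sa_s\iint e^{ipx}\dot C_s(x-y)\,w_{xy}+O(\gamma^{3/2}\theta).
\]
In $-\dot a$, the term $\LL u_4$ therefore gives $\beta\lambda a$, by \eqref{bubble}. The term $(\Delta'Y)(\pi,\cdot)$ has three contractions and two choices of word, and gives $-3\beta\lambda^2b$.

In the equation for $\pi_4$, every source is $O(\theta)$ except the contraction of neighbouring legs against $b\,e^{ipx_1}$. Integrating it gives
\[
\pi(w_{0y})=2b\,\big(C_t(y)+C_t(0)\big)+O\big(\theta+e^{\tau-t}|b|\big)\,\Lambda^2e^{\Lambda|y|/8}.
\]
In $\dot b$, the quartic vertex therefore gives $\lambda\int\dot C(y)\,\pi(w_{0y})$, whose main term is $\beta\lambda b$. The bracket with $a\OO$ gives $-2a\int e^{ipy}\dot C\mu_2$, whose main term is $-\beta\alpha a$.

The corrections are of three kinds. Replacing $\lambda_s,a_s,b_s$ by their values at $t$, and dropping the remainders in \eqref{P1} and \eqref{slave}, costs a relative factor $\gamma^{1/2}$. Dropping the phases, and the terms in which a line $\dot C$ carries only momentum $0$ or $p$, costs $e^{\tau-t}$. The errors in \eqref{bubble} cost $e^{-t}+e^{t-T}$. With $\epsilon_t=\gamma_t^{1/2}+e^{\tau-t}+e^{t-T}$, and using \eqref{P2}, we obtain
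\begin{equation}\label{system}
\frac d{dt}\begin{pmatrix}a\\ \lambda b\end{pmatrix}
=\beta\lambda\begin{pmatrix}-1&3\\-\alpha&0\end{pmatrix}
\begin{pmatrix}a\\ \lambda b\end{pmatrix}+O(\gamma\epsilon\theta).
\end{equation}

The error must be compared with the solution itself. Put $m_t=|a_t|+\gamma_t|b_t|$, and choose $\theta_t=\sup_se^{-|t-s|/4}m_s$, which is an allowed weight. By \eqref{slow}, $m_s\le m_t+Cg\,\theta_te^{|t-s|/4}$. Hence $\theta_t\le m_t+Cg\theta_t$, and so $\theta_t\le2m_t$. In particular $(a_t,b_t)$ never vanishes.

\medskip\noindent\emph{The rotation.}
The matrix in \eqref{system} has the eigenvalue $\varrho=-\half+i\omega$. The combination $\xi=a+3\lambda b/\varrho$ has modulus comparable to $m$, and
\[
\dot\xi=\beta\lambda\,(\varrho+O(\epsilon))\,\xi,\qquad \xi_\tau=1+O(g).
\]
Since $\int_\tau^T\gamma\epsilon\,dt=O(g^{1/2})$ uniformly in $T$,
\begin{equation}\label{phase}
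\arg\xi_T=\omega\int_\tau^T\beta\lambda_t\,dt+O(g^{1/2}).
\end{equation}
The error is small and the line through $\xi_T$ is continuous, so this determination of the argument is continuous in $p$. By \eqref{P2}, it changes across the window \eqref{window} by
\[
\omega\log\frac{1+\beta g\tau_2}{1+\beta g\tau_1}+O(g^{1/8})\ >\ \pi .
\]
The vector $(a_T,b_T)$ therefore meets every line through the origin. In particular it meets the line $a_T+fb_T=0$, which does not depend on $p$. There $b_T\ne0$, and \eqref{G} is infinite.

Finally consider a Hermitian field, with interaction $-\frac14\lambda_{\rm H}\tr\phi^4$. A planar graph whose vertices all have even degree admits exactly two chequerboard colourings of its faces. The coloured graphs are those of the complex model. For $\alpha_1=\alpha_2=\half$, each face has weight $\half$, and a connected graph with $v$ quartic vertices has $v+2$ faces. So at $f=0$, the planar correlator of $\half\tr\phi^2$ equals $2G(p)$, with $\lambda_{\rm H}=\lambda/2$. In both models a double-trace term only sums a geometric series of this correlator. The Hermitian statement thus follows from the case $\alpha=1/4$, where $\omega=1/\sqrt2$. Theorem~B is proved.

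\medskip
Some questions remain. We have not estimated the growth of $C_{h,k}$ with the genus, so Theorem~A constructs each term of the $1/N$ expansion and not a theory at finite $N$. Nothing is claimed about reflection positivity, or about gauge fields. Theorem~B does not contradict the classical construction, whose single-trace Green functions do not depend on the double-trace coupling once the mass is renormalized. It shows that this theory, although asymptotically free, still has Landau ghosts in its singlet channel.

\end{document}
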